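\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[2]{\smallskip\noindent{\it\underline{Step #1}. #2.}}

\begin{document}
\title{On the Quantum Boltzmann Equation for Fermions\\ with Rough and Large Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the inhomogeneous quantum Boltzmann equation for fermions in three dimensions, on the torus and in the whole space. For hard spheres, we prove global stability of the Fermi--Dirac equilibria under perturbations that are small only in a weighted $L^2$ sense, with exponential decay on the torus. No derivative and no pointwise decay of the data is needed. For the kernels of the weak coupling limit, and for cutoff soft potentials in the whole energy-subcritical range $\gamma<-\frac13$, we also remove the smallness: the equation is globally well-posed for large data, and rapidly decaying solutions do not implode. Both results combine the Pauli bound with the dispersion of free transport.

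\smallskip
\textbf{Keywords: fermions; large data; dispersion; stability}
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Problem Setup}

Let $\Omega=\T^3=\R^3/\mathbb Z^3$ or $\Omega=\R^3$. We study the Cauchy problem
\begin{equation}\label{eq}
\partial_tF+v\cdot\nabla_xF=Q[F],\qquad F(0,x,v)=F_0(x,v),\qquad (x,v)\in\Omega\times\R^3,
\end{equation}
where
\begin{align*}
Q[F]=\int_{\R^3}\int_{\mathbb S^2}q\,\Big[&F(u')F(v')\big(1-F(u)\big)\big(1-F(v)\big)\\
&-F(u)F(v)\big(1-F(u')\big)\big(1-F(v')\big)\Big]\,d\omega\,du .
\end{align*}
Here $v'=v-\omega(\omega\cdot(v-u))$ and $u'=u+v-v'$. The kernel $q\ge0$ depends only on $|v-u|$ and $|\omega\cdot(v-u)|$. By a solution we mean a function that obeys the Pauli bound $0\le F\le1$, has locally integrable gain and loss terms, and satisfies \eqref{eq} in integral form along almost every characteristic.

\subsection{Background and Modelling}

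We consider three classes of kernels.

\smallskip
\noindent\textbf{Model (H): Hard spheres.} $q=|\omega\cdot(v-u)|$.

\smallskip
\noindent\textbf{Model (W): Weak coupling.}
\[
q=|\omega\cdot(v-u)|\,\big|\hat\phi(v'-v)-\hat\phi(v'-u)\big|^2,\qquad \phi\text{ radial},\quad|\hat\phi(\xi)|\le C\br\xi^{-2}.
\]
This kernel arises from the $N$-body Schr\"odinger equation for fermions with pair potential $\phi$ (see \cite{BCEP}). The Yukawa potential and all radial Schwartz potentials are allowed.

\smallskip
\noindent\textbf{Model (S): Cutoff soft potentials.}
\[
q\le q_0+C|v-u|^{\gamma-1}|\omega\cdot(v-u)|,\qquad q_0\in L^1(\R^3\times\mathbb S^2),\quad -3<\gamma<-\tfrac13 .
\]

The exponent $-\frac13$ comes from scaling. If $\Omega=\R^3$ and $q$ is homogeneous of degree $\gamma$, then $F(\lambda^{3+\gamma}t,\lambda^{2+\gamma}x,v/\lambda)$ is a solution whenever $F$ is. Its energy is multiplied by $\lambda^{-1-3\gamma}$. Thus the problem is energy-subcritical exactly for $\gamma<-\frac13$, and hard spheres are supercritical.

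\subsection{Motivation and Previous Results}

The Fermi--Dirac equilibria, or quantum Maxwellians, are normalized as
\[
\mu(v)=\frac1{\varrho e^{|v|^2}+1},\qquad \cM=\mu(1-\mu),\qquad\varrho>0 .
\]
Our starting point is the work of Ouyang-Wu \cite{OW} on hard spheres, which covers both fermions and bosons. They proved global well-posedness, with exponential decay on $\T^3$, when $\varrho>1$ and $\cM^{-1/2}(F_0-\mu)$ is small in $H^N_{x,v}$ with $N\ge8$. They also treated small Gaussian data near the vacuum.

The regularity was later lowered by Jiang-Zhou \cite{JZ} and Jiang-Wang-Zhou \cite{JWZ}. Data of large amplitude and small relative entropy were treated in weighted $L^\infty$ spaces by Wang-Xiao-Zhang \cite{WXZ} and Li \cite{Li}, following Duan-Huang-Wang-Yang \cite{DHWY}. As far as we know, all these results require either spatial regularity or pointwise decay in $v$. For classical hard spheres, Chen-Shen-Zhang \cite{CSZ} proved stability in $L^2_vH^s_x$ for $s>1$, and failure of uniform continuity of the solution map for $0\le s<1$.

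For large data, Dolbeault \cite{Dolbeault} proved existence and uniqueness when $q\in L^1$. For non-integrable kernels, weak solutions were constructed by Lions \cite{Lions} and Lu \cite{Lu}. We know of no uniqueness theorem, and no bound on the density, for such kernels and large data in three dimensions. The closest result is by Golding-Henderson \cite{GH}. They construct global smooth solutions of the Landau--Fermi--Dirac equation with $\gamma=-3$, and ask for which $\gamma$ the Pauli bound yields global regularity.

\subsection{Main Results}

\subsubsection{Near the Maxwellian}

Denote
\[
\mathsf h(F)=F\ln\frac F\mu+(1-F)\ln\frac{1-F}{1-\mu},\qquad
\cE_\beta[F]=\iint_{\Omega\times\R^3}\Big(\mathsf h(F)+e^{\beta|v|^2}|F-\mu|^2\Big)dv\,dx .
\]

\begin{theorem}[Hard Spheres]\label{thm1}
Assume (H), $\varrho>0$ and $0<\beta\le1$. There exist $\e_0,C,\lambda_0>0$ with the following property. If $0\le F_0\le1$ and $\cE_\beta[F_0]\le\e_0$, then \eqref{eq} has a global solution with
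\[
\sup_{t\ge0}\cE_{\beta/20}[F(t)]\le C\cE_\beta[F_0].
\]
It is unique among the solutions with $e^{\beta'|v|^2}(F-\mu)\in L^\infty_{\rm loc}([0,\infty);L^2_{x,v})$ for some $\beta'>0$. If $\Omega=\T^3$ and $F_0$ has the mass, momentum and energy of $\mu$, then
\[
\iint e^{\beta|v|^2/20}|F(t)-\mu|^2\,dv\,dx\le Ce^{-\lambda_0t}\cE_\beta[F_0].
\]
\end{theorem}

\begin{remark}
Since $\mathsf h(F)\le|F-\mu|^2/\cM$, we have $\cE_1[F_0]\ls\|\cM^{-1/2}(F_0-\mu)\|_{L^2}^2$. So, for fermions, the hypothesis $N\ge8$ of \cite{OW} becomes $N=0$, and the conclusion is measured in a correspondingly weaker norm. The datum may equal $1$ at arbitrarily high velocities. Its density may be unbounded, and may vanish on open sets.
\end{remark}

\subsubsection{Large Data}

Write $e_j[F]=\int\br v^jF\,dv$ and $\rho[F]=e_0[F]$.

\begin{theorem}[No Smallness]\label{thm2}
Assume (S) and put $k=2$, or assume (W) and fix $5<k\le\frac{21}4$. Let $0\le F_0\le1$ and $\int_\Omega e_k[F_0]\,dx\le A<\infty$.

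(1) The equation \eqref{eq} has a unique global solution such that, for every $T>0$,
\begin{equation}\label{class}
\sup_{t\le T}\int_\Omega e_k[F]\,dx+\int_0^T\!\!\int_\Omega\rho[F]^2\,dx\,dt<\infty .
\end{equation}
Mass and momentum are conserved. The energy is nonincreasing, and it is conserved in case (W). For some $\theta>0$, any two such solutions satisfy
\[
\sup_{t\le T}\|F(t)-\tilde F(t)\|_{L^1}\le C(T,A)\|F_0-\tilde F_0\|_{L^1}^\theta .
\]

(2) If $F_0$ has finite moments of every order, then all moments are bounded on every $[0,T]$, and the energy is conserved. If in addition $\br v^jF_0\in L^\infty$ for some $j>3$, then $\br v^jF\in L^\infty([0,T]\times\Omega\times\R^3)$ for every $T$. For $j>5$, this bounds the mass and energy densities.
\end{theorem}

\begin{remark}
In case (W), the second bound in \eqref{class} follows from the first. In case (S), it holds for every solution of bounded energy that conserves mass and momentum locally (see Lemma \ref{serre}).
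\end{remark}

\begin{remark}
One would like to have Theorem \ref{thm2} for hard spheres. We neither prove nor disprove this, and we do not reach the critical exponent $\gamma=-\frac13$. We do not study the long-time behavior of large solutions. Bosons are not covered, since every step uses the Pauli bound.
\end{remark}

\subsubsection{Notations}

We write $\br v=(1+|v|^2)^{1/2}$, $\cT=\partial_t+v\cdot\nabla_x$ and $S(t)h=h(x-tv,v)$. The exponent conjugate to $r$ is $r'$. The relation $X\ls Y$ means $X\le CY$ with $C$ independent of the approximation parameter $M$. We often use that, for $0\le f\le1$,
\begin{equation}\label{pauli}
e_i[f]\ls e_j[f]^{\frac{i+3}{j+3}}\quad(0\le i\le j),\qquad\int|v-u|^\gamma f(v)\,dv\ls\rho[f]^{1+\frac\gamma3}\quad(-3<\gamma\le0).
\end{equation}
Both follow by splitting the integral at a suitable radius.

\subsection{Difficulties and Ideas}

The Pauli bound turns smallness in $L^2$ into smallness in every $L^p$ with $2\le p<\infty$. The dispersive estimate of Castella-Perthame \cite{CP}, used for the classical equation by Ars\'enio \cite{Arsenio}, then recovers the integrability in $x$ that is lost in the collision term.

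For hard spheres, the difficulty is that the collision frequency may vanish, either through vacuum or through Pauli blocking. We show that it has the usual lower bound everywhere after a fixed time. Until that time we use a decreasing Gaussian weight, as in Ukai \cite{Ukai}. Bounded velocities are controlled by the entropy, as in \cite{Guo,DHWY}.

For large data, we measure the difference $D$ of two solutions by the potential $\sup_u\int|v-u|^\gamma D\,dv$. This satisfies a linear Volterra inequality whose coefficients are controlled by the energy when $\gamma<-\frac13$. On the torus, fast particles return, and an additional average in time is needed. Serre's compensated integrability \cite{Serre} shows that our norm is finite. It also propagates the extra moments needed in case (W).

\subsection{Organization of the Paper}

Section 2 collects estimates for collisions and transport. Theorem \ref{thm1} is proved in Section 3, and Theorem \ref{thm2} in Section 4.

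\section{Properties of the Collision and Transport Operators}

\subsection{Carleman Representation}

Put $a=v'-v$, $b=u'-v$ and $c=a+b=u-v$. Then $a\perp b$, so the four velocities are the corners of a rectangle. We write $F_i=F(v+i)$ for $i\in\{a,b,c\}$, and
\[
E=|v|^2+|v+c|^2=|v+a|^2+|v+b|^2 .
\]
We have $|\omega\cdot(v-u)|\,d\omega\,du=2\,dm$, where
\begin{equation}\label{dm}
dm=\delta(a\cdot b)\,da\,db=\frac{da\,d\pi(b)}{|a|}=\frac{db\,d\pi(a)}{|b|}=\frac{dc\,dS(a)}{|c|}.
\end{equation}
Here $d\pi$ is the area on the orthogonal plane, and $dS$ is the area on the sphere with diameter $[0,c]$. Hence
\[
Q[F]=\int W\,P[F]\,dm,\qquad P[F]=F_aF_b(1-F-F_c)-FF_c(1-F_a-F_b),
\]
with $W=2q/|\omega\cdot(v-u)|$. Since $P$ is symmetric in $a,b$, we may replace $W=W(|a|,|b|)$ by its symmetrization. The measure $dm\,dv$ is invariant under the symmetries of the rectangle. In particular,
\begin{equation}\label{weak}
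\Big|\int Q[F]\psi\,dv\Big|\le\iint WFF_c\,|\psi+\psi_c-\psi_a-\psi_b|\,dm\,dv .
\end{equation}

Write $Q[F]=(1-F)A[F]-FB[F]$, where
\[
A[F]=\int WF_aF_b(1-F_c)\,dm,\qquad B[F]=\int WF_c(1-F_a)(1-F_b)\,dm,
\]
and put $\nu[F]=A[F]+B[F]\ge0$.

\begin{lemma}\label{diff}
Let $0\le F,\tilde F\le1$, $D=|F-\tilde F|$ and $H=\max(F,\tilde F)$. Then $Q[F]-Q[\tilde F]=-\nu[F](F-\tilde F)+R$, with
\begin{equation}\label{R}
|R|\le\int W\big[D_aF_b+\tilde F_aD_b+\tilde F_a\tilde F_bD_c+\tilde FD_c+\tilde F\tilde F_c(D_a+D_b)\big]dm\le\cR[H,D].
\end{equation}
Here $\cR[H,D]$ is the same integral with $F$ and $\tilde F$ replaced by $H$. In particular, two solutions satisfy $\cT D\le\cR[H,D]$.
\end{lemma}

\begin{proof}
We have $R=(1-\tilde F)(A[F]-A[\tilde F])-\tilde F(B[F]-B[\tilde F])$. Telescope the products.
\end{proof}

\begin{remark}[Integrable Kernels, cf.\ \cite{Dolbeault}]\label{integrable}
Suppose $W\le W_0(|a|,|b|)$ with $\int W_0\,dm<\infty$, where $W$ may also depend on $E$. Then
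\[
\cR[H,D]\le J*D:=2\int W_0(D_a+D_b+D_c)\,dm,\qquad J\in L^1(\R^3_v).
\]
For a locally bounded $r(v)\ge0$, the iteration
\[
\cT F^{j+1}=(1-F^{j+1})A[F^j]-F^{j+1}B[F^j]-r(F^{j+1}-\mu)
\]
preserves the interval $[0,1]$ and converges in $L^\infty$ on every $[0,T]$. This gives a global solution of $\cT F=Q[F]-r(F-\mu)$.

By Gronwall's inequality, $F-\mu\in C_tL^2$ if $F_0-\mu\in L^2$. If $r=0$, the norms $\|\br v^jF\|_{L^1\cap L^\infty}$ also stay finite, because $\br v^j\ls\br{v+a}^j+\br{v+b}^j$. For rapidly decaying data, \eqref{weak} then gives the local conservation laws.
\end{remark}

\subsection{Dispersion}

\begin{lemma}\label{disp}
Let $\cQ\subset\R^3_v$ be a cube of side $\lambda$.

(1) If $1\le r\le p\le\infty$, and either $\Omega=\R^3$ or $\lambda\sigma\le1$, then
\[
\|S(\sigma)h\|_{L^p_xL^r_v(\cQ)}\le\sigma^{\frac3p-\frac3r}\|h\|_{L^r_xL^p_v(\cQ)} .
\]

(2) If $\Omega=\T^3$, $2\le p\le\infty$ and $\lambda T\ge1$, then
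\[
\Big\|\int_\cQ S(\sigma)h\,dv-\iint_{\T^3\times\cQ}h\Big\|_{L^p((1/\lambda,T)\times\T^3)}\le C(T)\lambda^{3-\frac4p}\ln(2+\lambda)\,\|h\|_{L^1_xL^p_v(\cQ)} .
\]
\end{lemma}

\begin{proof}
(1) The map $v\mapsto y=x-\sigma v$ is injective from $\cQ$ to $\Omega$. Change variables in $\int_\cQ|h|^r(x-\sigma v,v)\,dv$, and apply Minkowski's inequality in $L^{p/r}_x$.

(2) By Minkowski's inequality, it suffices to take $h=\delta_0(x)\psi(v)$ with $\psi$ supported in $\cQ$. Then
\[
\int S(\sigma)h\,dv=\sigma^{-3}\sum_{l\in\mathbb Z^3}\psi\Big(\frac{x+l}\sigma\Big).
\]
For $\lambda\sigma\ge1$ this is $O(\lambda^3\|\psi\|_\infty)$, which proves the case $p=\infty$. By interpolation, it remains to treat $p=2$.

In that case the square of the left side is $\sum_{l\ne0}\int|\hat\psi(\sigma l)|^2d\sigma$. Consider one dyadic interval $[\sigma_0,2\sigma_0]$ with $\sigma_0\ge1/\lambda$, and let $\mathfrak m=\sum_{l\ne0}\int_{\sigma_0}^{2\sigma_0}\delta_{\sigma l}\,d\sigma$. Since $\psi$ is supported in $\cQ$, we have $|\hat\psi|^2\ls|\hat\psi|^2*\lambda^3\br{\lambda\,\cdot}^{-4}$. Therefore
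\[
\int|\hat\psi|^2d\mathfrak m\ls\lambda^3\|\psi\|_2^2\,\sup_\xi\mathfrak m\big(B(\xi,1/\lambda)\big).
\]
Each $l$ contributes at most $2/(\lambda|l|)$ to the mass of this ball. It contributes only if it lies within distance $1$ of the segment $[\xi/2\sigma_0,\xi/\sigma_0]$. There are $O(1+|\xi|/\sigma_0)$ such $l$, and each has $|l|\gtrsim1+|\xi|/\sigma_0$. So the mass is $O(1/\lambda)$. Summing over the $O(\ln(2+\lambda T))$ dyadic intervals concludes the proof.
\end{proof}

Let $S_\kappa(\sigma)=e^{-\kappa\sigma\br v}S(\sigma)$ with $\kappa>0$, and let $\zeta=\zeta(x)$. Summing (1) over cubes of side $1/\sigma$ gives, on both domains,
\begin{align}
\sup_x\|\br v^{-1}S(\sigma)\zeta\|_{L^4_v}&\ls(1+\sigma^{-3/4})\|\zeta\|_{L^4_x},\label{d1}\\
\|S_\kappa(\sigma)\zeta\|_{L^p_xL^4_v}&\ls\sigma^{-3/4}\|\zeta\|_{L^4_x}\qquad(4\le p\le\infty),\label{d2}\\
\|S_\kappa(\sigma)h\|_{L^8_xL^4_v}&\ls\sigma^{-3/8}\min\big\{\|h\|_{L^4_xL^8_v},\|h\|_{L^8_{x,v}}\big\}.\label{d3}
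\end{align}
The bound by $\|h\|_{L^8_{x,v}}$ is H\"older's inequality.

\subsection{A Space-Time Bound for the Density}

We use the following theorem of Serre \cite{Serre}. If $\mathbf T$ is a compactly supported, integrable, positive semidefinite symmetric tensor on $\R^4$ whose row-wise divergence is a finite measure, then
\[
\int(\det\mathbf T)^{1/3}\ls\|\mathrm{Div}\,\mathbf T\|^{4/3},
\]
where the norm is the total variation.

\begin{lemma}\label{serre}
Let $0\le f\le1$ and $\cT f=h$ on $[0,T]$. For every $\lambda\ge1$,
\[
\int_0^T\!\!\int_\Omega\rho[f]^2\le C(T)\lambda^{-\frac13}\Big(\sup_t\int_\Omega\big(\lambda e_1[f]+e_2[f]\big)+\int_0^T\!\!\int_\Omega\Big[\lambda\Big|\int h\,dv\Big|+\Big|\int vh\,dv\Big|\Big]\Big)^{\frac43}.
\]
\end{lemma}

\begin{proof}
Let $\mathbf T=\int f\,(1,v)\otimes(1,v)\,dv$. Then $\det\mathbf T=\rho\det\mathbf P$, where $\mathbf P$ is the pressure tensor. A volume-preserving affine change of $v$ makes $\mathbf P$ scalar. Since $f\le1$, we then have $\operatorname{tr}\mathbf P\gtrsim\rho^{5/3}$. Hence $(\det\mathbf T)^{1/3}\gtrsim\rho^2$.

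Apply Serre's theorem to $\mathbf 1_{[0,T]}(t)\chi(x)\mathbf T$, after the change of variable $t\mapsto\lambda t$. This bounds $\iint\chi^{4/3}\rho^2$ by $\lambda^{-1/3}(\lambda X_0+X_1)^{4/3}$, where $X_0$ and $X_1$ are the total variations of the temporal and spatial components of the divergence. On $\T^3$, take one cutoff $\chi$ equal to $1$ on a period cell. On $\R^3$, sum over a partition of unity at unit scale.
\end{proof}

\section{Global Stability of the Maxwellian}

In this section $W=2$. We put $\alpha=\beta/20$, $\e=\cE_\beta[F_0]$ and $w_1=e^{\alpha|v|^2/2}$. We write $F=\mu+f$ and $g=|f|\le1$. Note that $\mu\simeq\cM\simeq e^{-|v|^2}$ and $1-\mu\simeq1$.

\subsection{Perturbation Formulation}

\subsubsection{Nonlinear Estimates}

\begin{lemma}\label{gauss}
Let $w=e^{\theta|v|^2}$, with $\theta$ in a compact subset of $(0,\infty)$, and let $\phi,\psi\ge0$. Uniformly in $v$,
\begin{align}
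\int w_c^{-1}\phi_a^2\,dm+\int(ww_c)^{-1}\phi_c^2\,dm&\ls\|\phi\|_4^2,\label{g1}\\
w\int\phi_a\psi_b\,dm&\ls\|w\phi\|_4\|w\psi\|_4.\label{g2}
\end{align}
Also, for any two corners $i,j$ of the rectangle,
\begin{equation}\label{g3}
\Big\|\int e^{-\theta E}\phi_i\psi_j\,dm\Big\|_{L^2_v}\ls\min\big\{\|\phi\|_4\|\psi\|_4,\|\phi\|_2\|\psi\|_\infty\big\}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{dm}, the first integral in \eqref{g1} equals
\[
C\int\phi_a^2\,|a|^{-1}e^{-\theta(v\cdot a/|a|+|a|)^2}da .
\]
In polar coordinates, its kernel is seen to be bounded in $L^2_a$. The second integral equals $\pi w^{-1}\int|v-u|w^{-1}(u)\phi^2(u)\,du$. The Cauchy--Schwarz inequality gives \eqref{g1}. Since $w=w_aw_b/w_c$, it also gives \eqref{g2}.

Finally, $\int e^{-\theta E}dm\ls1$. By symmetry, each corner has a bounded density under $e^{-\theta E}dm\,dv$. Duality and H\"older's inequality give \eqref{g3}.
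\end{proof}

Take $\tilde F=\mu$ in Lemma \ref{diff}. Since $\mu_a\mu_b\simeq\mu\mu_c$, we obtain
\begin{equation}\label{pert}
\cT f+\nu[F]f=R,\qquad|R|\ls\int(g_ag_b+g_a\mu_b+\mu_ag_b+\mu g_c)\,dm .
\end{equation}
Let $w=e^{\theta|v|^2}$ with $\alpha\le\theta\le2\alpha$, and put $n=\|wg\|_{L^4_v}$ and $\tilde n=\|w_1g\|_{L^2_v}\ls n$. By \eqref{g2},
\begin{equation}\label{source}
w|R|\ls n+n^2,\qquad\text{and}\qquad w|R|\le C(N)(\tilde n+n^2)\ \text{ for }|v|\le N .
\end{equation}
The second bound uses $\int g_a\mu_b\,dm\ls\int g_a|a|^{-1}da\ls\tilde n$.

Next write $Q[\mu+f]=-Lf+\Gamma[f]$, where $L$ is linear and $\Gamma$ contains the terms of higher degree. Every monomial of $P$ contains two opposite corners, and $P[\mu]=0$. Hence the linear and the higher-degree parts of $P[\mu+f]$ are bounded respectively by
\[
Ce^{-\alpha E/2}\sum_i(w_1g)_i\qquad\text{and}\qquad Ce^{-\alpha E}\sum_{i,j}(wg)_i(wg)_j .
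\]
By \eqref{g3},
\begin{equation}\label{gamma}
\|w_1\Gamma[f]\|_{L^2_v}\ls n^2,\qquad\Big\|\int_{E>M^2}|P[F]|\,dm\Big\|_{L^2_v}\ls e^{-\alpha M^2/4}(\tilde n+n^2).
\end{equation}

\subsubsection{Linear Estimates}

For $\Omega=\T^3$, let $\Pi$ be the orthogonal projection in $L^2(\cM^{-1}dx\,dv)$ onto the span of $\cM$, $v_i\cM$ and $|v|^2\cM$. It is also bounded for the norm $\|w_1\cdot\|_2$.

\begin{lemma}\label{linear}
Let $\Omega=\T^3$. There exists $\lambda_1>0$ such that, if $\cT f+Lf=0$ and $\Pi f(0)=0$, then
\[
\|w_1f(t)\|_2\ls e^{-\lambda_1t}\|w_1f(0)\|_2 .
\]
\end{lemma}

\begin{proof}
We have $L=\nu[\mu]-K$ with $\nu[\mu]\simeq\br v$, and $|Kf|$ is bounded by the linear terms in \eqref{pert}. Observe that
\[
w_1g_a\mu_b\ls(w_1g)_a\,(w_1)_b^{-1}(w_1)_c^{-1},\qquad\int(w_1)_b^{-1}(w_1)_c^{-1}dm\ls1 .
\]
By Schur's test, $K$ is bounded for the norm $\|w_1\cdot\|_2$. The same proof works in $L^2(\cM^{-1})$.

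\step1{Decay in $L^2(\cM^{-1})$} In this space $L$ is symmetric, and for $f=\cM h$,
\[
\int\cM^{-1}fLf\,dv=\frac12\iint\mu\mu_c(1-\mu_a)(1-\mu_b)(h+h_c-h_a-h_b)^2\,dm\,dv .
\]
The weight is comparable to $e^{-E}$. So the spectral gap of the classical hard-sphere operator \cite[Chapter 3]{Glassey} gives a spectral gap for $L$, and $\ker L$ is spanned by $\cM,v_i\cM,|v|^2\cM$.

By the Gearhart--Pr\"uss theorem \cite{Pruss}, it suffices to bound the resolvent of $-v\cdot\nabla_x-L$ on $\ker\Pi$ uniformly in $\mathrm{Re}\,z>0$. Suppose this fails. Then there are $z_j$, Fourier modes $l_j\in2\pi\mathbb Z^3$ and unit vectors $\phi_j(v)$ with
\[
(z_j+il_j\cdot v+L)\phi_j\to0,
\]
where $\phi_j\perp\ker L$ whenever $l_j=0$. Pair with $\phi_j$ and take real parts. Along a subsequence, $\mathrm{Re}\,z_j\to0$ and $\phi_j\to\phi\in\ker L$, with $\|\phi\|=1$. Hence $l_j\ne0$ for large $j$.

Divide the equation by $|z_j|+|l_j|$ and test it against $C^\infty_c$ functions. In the limit, $(s+l\cdot v)\phi=0$ for some $(s,l)\ne0$. This is impossible.

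\step2{The weaker weight} Following Caflisch \cite{Caflisch} and Gualdani-Mischler-Mouhot \cite{GMM}, write $f=f_1+f_2$, where $f_2(0)=0$ and
\[
\cT f_1+\nu[\mu]f_1=\mathbf 1_{|v|>N}Kf_1,\qquad\cT f_2+Lf_2=\mathbf 1_{|v|\le N}Kf_1 .
\]
Since $K$ is bounded and $\nu[\mu]\gtrsim\br v$, the energy estimate shows that $\|w_1f_1\|_2$ decays exponentially when $N$ is large. The source of $f_2$ then decays in $L^2(\cM^{-1})$. By Step 1, so does $(I-\Pi)f_2$. Finally, $\Pi f_2=-\Pi f_1$.
\end{proof}

\subsection{Lower Bound for the Collision Frequency}

For $M\ge1$, let $Q_M$ have the kernel $2\cdot\mathbf 1_{E\le M^2+1}$. By Remark \ref{integrable}, we may solve
\begin{equation}\label{approx}
\begin{split}
\cT F^M&=Q_M[F^M]-\br v\mathbf 1_{|v|>M}(F^M-\mu),\\
F^M(0)&=\mu+(1-\tfrac1M)\mathbf 1_{|v|\le M}(F_0-\mu).
\end{split}
\end{equation}
Then \eqref{pert} holds, with $\nu[F]$ replaced by $\nu=\nu_M[F^M]+\br v\mathbf 1_{|v|>M}$.

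We have $F^M=\mu$ for $|v|^2>M^2+1$. On the complementary ball, $F^M$ and $1-F^M$ are bounded below on bounded time intervals. So we may multiply \eqref{approx} by $\partial_F\mathsf h(F^M)$, and the $H$-theorem gives
\begin{equation}\label{entropy}
\iint\frac{g^2}{2(\mu+g)}\le\iint\mathsf h(F^M(t))\le\e,\qquad\text{and hence}\qquad\iint g^2\ls\e .
\end{equation}
The first inequality follows from $\partial_F^2\mathsf h\ge1/F$.

\begin{lemma}\label{damping}
There exist $\kappa_0,\tau,\delta>0$, depending only on $\varrho$ and $\beta$, with the following property. Let $F$ solve \eqref{approx} or \eqref{eq}, and let $n=\|e^{\alpha|v|^2}g\|_{L^4_v}$. If $\|n\|_{L^4_x}+\|n\|_{L^8_x}^2\le\delta$ on $[0,T]$, then
\[
\nu\ge\tfrac12\kappa_0\br v\qquad\text{for }2\tau\le t\le T .
\]
\end{lemma}

\begin{proof}
We keep in $B[F]$ only the collisions with $|v+c|\le1$, and use
\[
F_c(1-F_a)(1-F_b)\ge\mu_c(1-\mu_a)(1-\mu_b)-g_a-g_b-g_c .
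\]
By \eqref{dm} and \eqref{pauli},
\[
\int_{|v+c|\le1}g_a\,dm\le\pi\int g_a|a|^{-1}da\ls\min\{n,\rho[g]^{2/3}\}.
\]
Hence, for some $\kappa_0>0$,
\begin{equation}\label{nulow}
\nu\ge2\kappa_0\br v-C\br v\rho_1-C\min\{n,\rho[g]^{2/3}\},\qquad\rho_1=\int_{|u|\le1}g\,du\ls n .
\end{equation}
For \eqref{approx} and $|v|>M$, this is trivial.

For $t\ge\tau$, let $I(t,x,v)=\int_0^\tau(n+n^2)(t-\sigma,x-\sigma v)\,d\sigma$. By \eqref{d1},
\[
\sup_{t,x}\|\br v^{-1}I\|_{L^4_v}\le C(\tau)\delta .
\]
Since $g\le1$, \eqref{pert} and \eqref{source} give
\begin{equation}\label{gI}
g(t,x,v)\le\exp\Big(-\int_0^\tau\nu(t-\sigma,x-\sigma v,v)\,d\sigma\Big)+Ce^{-\alpha|v|^2}I .
\end{equation}

\step1{Filling the vacuum} For $|v|\le1$, \eqref{nulow} gives $\nu\ge2\kappa_0-Cn$. Treating the cases $I\le1$ and $I>1$ separately in \eqref{gI}, we get $g\ls e^{-2\kappa_0\tau}+I$. So $\rho_1\le Ce^{-2\kappa_0\tau}+C(\tau)\delta$. For $\tau$ large and then $\delta$ small, we obtain
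\begin{equation}\label{nu2}
\nu\ge\kappa_0\br v-C\min\{n,\rho[g]^{2/3}\}\qquad\text{for }t\ge\tau .
\end{equation}

\step2{Removing the Pauli blocking} Let $t\ge2\tau$. By \eqref{nu2}, the exponential in \eqref{gI} is at most
\[
\min\big\{1,e^{-\kappa_0\tau\br v+CI}\big\}\le e^{-\kappa_0\tau\br v/2}+\Big(\frac{2CI}{\kappa_0\tau\br v}\Big)^4 .
\]
Hence $\rho[g]\le\int e^{-\kappa_0\tau\br v/2}dv+C(\tau)\delta$. We enlarge $\tau$ and then reduce $\delta$, and the claim follows from \eqref{nu2}.
\end{proof}

\subsection{Global Well-Posedness}

With $\tau$ fixed, define
\[
w(t,v)=e^{\theta(t)|v|^2},\qquad\theta(t)=\alpha+\alpha\Big(1-\frac t{2\tau}\Big)_+,
\]
and put $n=\|wg\|_{L^4_v}$ and $Z(t)=\|n(t)\|_4+\|n(t)\|_8^2$.

\begin{lemma}\label{uniform}
If $\e$ is small, then $F^M$ satisfies $Z(t)\ls\e^{1/4}$ and $\cE_\alpha[F^M(t)]\ls\e$ for all $t\ge0$.
\end{lemma}

\begin{proof}
The function $Z$ is continuous, since $g$ is bounded, compactly supported in $v$, and continuous in $L^2$. Because $16\alpha<\beta$ and $g\le1$, we have
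\[
\|\br vwg(0)\|_{L^p_{x,v}}\ls\e^{1/p}\qquad(p=4,8).
\]
In particular $Z(0)\ls\e^{1/4}$. Assume that $\bar Z=\sup_{[0,T]}Z\le\min(\delta,1)$.

The damping coefficient in the equation for $wf$ is $\nu+|\theta'||v|^2$. By Lemma \ref{damping}, it is at least $\kappa\br v-\kappa\mathbf 1_{t\le2\tau}$ for some $\kappa>0$. Thus
\begin{equation}\label{duh}
wg(t)\ls S_\kappa(t)(wg)(0)+\int_0^tS_\kappa(\sigma)(w|R|)(t-\sigma)\,d\sigma .
\end{equation}
By H\"older's inequality, the first term is $O(e^{-\kappa t}\e^{1/p})$ in $L^p_xL^4_v$.

On $|v|>N$, \eqref{source} and \eqref{d2} bound the second term in $L^p_xL^4_v$ by
\[
C\bar Z\int_0^\infty\sigma^{-3/4}e^{-\kappa N\sigma/2}d\sigma\ls N^{-1/4}\bar Z .
\]
On $|v|\le N$, \eqref{entropy} directly gives $\|wg\|_{L^p_xL^4_v}\le C(N)\e^{1/p}$. Altogether,
\[
\bar Z\le C(N)\e^{1/4}+CN^{-1/4}\bar Z .
\]
Fix $N$ large. For small $\e$, a continuity argument gives $Z\ls\e^{1/4}$ for all times.

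Finally, distinguishing whether $g\le e^{-\alpha|v|^2}$ or not, we have
\[
e^{\alpha|v|^2}g^2\ls\frac{g^2}{\mu+g}+e^{3\alpha|v|^2}g^4 .
\]
By \eqref{entropy} and the bound on $Z$, the integral of the right side is $O(\e)$.
\end{proof}

\begin{lemma}[Stability]\label{stab1}
Let $0\le F,\tilde F\le1$, let $D,H$ be as in Lemma \ref{diff}, and let $0<\alpha'\le\frac1{20}$. Assume that
\[
n=\big\|e^{\alpha'|v|^2}(|F-\mu|+|\tilde F-\mu|)\big\|_{L^4_v}\in L^\infty(0,T;L^4_x\cap L^8_x),
\]
and that $\cT D\le\cR[H,D]+\mathsf e$ with $\mathsf e\ge0$. Then
\[
\sup_{t\le T}\big\|e^{\alpha'|v|^2/16}D\big\|_{L^8_xL^4_v}\le C\delta_0^{1/8},\qquad\delta_0=\|D(0)\|_2+\|\mathsf e\|_{L^1_tL^2_{x,v}},
\]
where $C$ depends on $T$, $\alpha'$ and the norm of $n$.
\end{lemma}

\begin{proof}
In this proof, let $w=\exp\big(\frac{\alpha'}{16}(2-\frac tT)|v|^2\big)$, $d=\|wD\|_{L^4_v}$ and $N=\|w^2H\|_{L^8_v}$. Since $H\le1$, we have $N^2\ls1+n$. Also $\|wH\|_{L^4_v}\ls N$.

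By \eqref{g1}, \eqref{g2} and H\"older's inequality,
\begin{align*}
w\int(D_aH_b+H_aD_b)\,dm&\ls Nd,\\
w\int H_aH_bD_c\,dm\le\int(ww_c)^{-1}(w^2H)_a(w^2H)_bD_c\,dm&\ls N^2d,\\
wH\int\big[D_c+H_c(D_a+D_b)\big]dm&\ls w^2H(1+N)d .
\end{align*}
In the last line we inserted $1=ww_c(ww_c)^{-1}$. Hence, for $\kappa>0$ and $\sigma\le T$,
\[
\|e^{-\kappa\sigma\br v}w\cR[H,D]\|_{L^8_v}\ls\sigma^{-3/8}(d+nd).
\]
Here $\|nd\|_{L^4_x}\ls\|d\|_{L^8_x}$.

Put $D_1=\min\{D,\,S(t)D(0)+\int_0^tS(t-s)\mathsf e\,ds\}$. Then $D\le D_1+\int_0^tS(t-s)\cR[H,D]\,ds$. Moreover,
\[
\|wD_1\|_{L^8_xL^4_v}^8\ls\iint w^{16}D_1D^2\ls\delta_0 .
\]
For some $\kappa>0$ we have $w(t)\ls e^{-2\kappa(t-s)\br v}w(s)$. So \eqref{d3} gives
\[
\|d(t)\|_8\ls\delta_0^{1/8}+\int_0^t(t-s)^{-3/4}\|d(s)\|_8\,ds .
\]
Since $d\le n$, the left side is bounded. The singular Gronwall inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}: existence and uniqueness]
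For $M'>M$, Lemma \ref{stab1} applies to $F^{M'}$ and $F^M$, with
\[
\mathsf e=\big|(Q_{M'}-Q_M)[F^{M'}]\big|+\br v\mathbf 1_{|v|>M}\big(|F^M-\mu|+|F^{M'}-\mu|\big).
\]
By \eqref{gamma} and Lemma \ref{uniform}, $\delta_0\to0$ as $M\to\infty$. So $F^M$ converges to some $F$, which inherits the bounds of Lemma \ref{uniform} by Fatou's lemma.

We have $|Q[F]-Q[F^M]|\le\nu[F]D+\cR[H,D]$ and $\nu[F]\ls\br v(1+n)^2$. Together with \eqref{gamma} and the above bound on $\cR$, this gives $Q_M[F^M]\to Q[F]$ in $L^1_{\rm loc}$. Thus $F$ solves \eqref{eq}.

By the Pauli bound, two solutions in the uniqueness class satisfy the hypothesis of Lemma \ref{stab1} for small $\alpha'$. If they have the same datum, then $\delta_0=0$ and they coincide.
\end{proof}

\subsection{Time Decay for $\Omega=\T^3$}

\begin{proof}[Proof of Theorem \ref{thm1}: decay]
Lemma \ref{damping} applies to $F$, so \eqref{duh} holds for $F$. Fix $0<\lambda<\min(\kappa/4,\lambda_1)$, and put
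\[
Z_p=\sup_{s\le t}e^{\lambda s}\|n(s)\|_p,\qquad Y=\sup_{s\le t}e^{\lambda s}\|\tilde n(s)\|_2 .
\]
Recall that $\|n\|_p\ls\e^{1/p}$ for $p=4,8$. Since $\Pi f(0)=0$ and $\Pi\Gamma[f]=0$, Lemma \ref{linear} and \eqref{gamma} give
\begin{equation}\label{Y}
Y\ls\e^{1/2}+\e^{1/4}Z_4 .
\end{equation}

In \eqref{duh}, use the first bound of \eqref{source} for $|v|>N$, and the second for $|v|\le N$. Note that $\|\tilde n\|_4\ls\|\tilde n\|_2^{1/3}\|n\|_8^{2/3}$, and that $Z_4\le Z_8$ on the torus. For $N$ large, the term $CN^{-1/4}Z_4$ is absorbed, and we obtain
\[
Z_p\ls\e^{1/p}+Y^{1/3}Z_8^{2/3}+\e^{1/8}Z_8\qquad(p=4,8).
\]
The case $p=8$ gives $Z_8\ls\e^{1/8}+Y$. The case $p=4$ then gives $Z_4\ls\e^{1/4}+\e^{1/12}Y^{1/3}+Y$. Inserting this into \eqref{Y}, we find
\[
Y\ls\e^{1/2}+\e^{1/3}Y^{1/3}+\e^{1/4}Y .
\]
Hence $Y\ls\e^{1/2}$ uniformly in $t$, which is the claimed decay.
\end{proof}

\section{Global Solutions with Large Data}

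\subsection{Nonlinear Estimates}

In both models we have $W\le W_0+W_1$ with $\int W_0\,dm<\infty$. We describe $W_1$ for $|a|\le|b|$, and fix some notation, as follows.
\begin{itemize}
\item Case (S): $W_1=C|b|^{\gamma-1}$, $\Phi(z)=|z|^\gamma$ and $\vartheta=|a|/|b|$. By moving the region $|c|\le1$ into $W_0$ and increasing $\gamma$, we may assume that $-\frac23<\gamma<-\frac13$.
\item Case (W): $W_0=0$, $W_1=C\br a^{-4}$, $\Phi(z)=\br z^{-1}$ and $\vartheta=|a|$.
\end{itemize}
Define the potential
\[
\eta[D](x)=\sup_u\int\Phi(v-u)D(x,v)\,dv,
\]
and the measure $d\Lambda=2W_1\mathbf 1_{|a|\le|b|}\,dm$. Since $H\le1$, the symmetry in $a,b$ gives
\[
\cR[H,D]\le J*D+\cR_1[H,D],
\]
where $J$ is as in Remark \ref{integrable} and
\[
\cR_1[H,D]=\int\big[D_a(H_b+H_c)+H_a(D_b+D_c)+H(D_b+D_c)\big]d\Lambda .
\]

\begin{lemma}\label{R1}
Let $H,D\ge0$. Then $\|\cR_1[H,D]\|_{L^1_v}\ls\rho[H]\eta[D]$. Moreover,
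\[
\|\br v^{\ell_0}\cR_1[H,D]\|_{L^r_v}\ls\|\br v^\ell H\|_{L^r_v}\,\eta[D]
\]
in each of the following cases:
\begin{itemize}
\item (S), with $1<r<3$ and $0\le\ell_0=\ell<2/r'$;
\item (W), with $1<r\le2$, $\ell_0=0$ and $\ell>2/r'$.
\end{itemize}
\end{lemma}

\begin{proof}
\step1{Three pointwise bounds} Put $\Xi_i=(\br v^{\ell_0}\br{v+i}^{-\ell})^{r'}$. We claim that
\begin{align}
\int(D_b+D_c)\vartheta^{-s}\,d\Lambda&\ls\eta[D]\qquad(0\le s\le r-1),\label{far}\\
\int(D_b+D_c)\Xi_a\,d\Lambda&\ls\eta[D],\label{farw}\\
\int D_a\vartheta\,(\Xi_b+\Xi_c)\,d\Lambda&\ls\eta[D].\label{near}
\end{align}
For \eqref{far}, fix $b$ or $c$, and use \eqref{dm} to integrate in $a$ over a disc or a sphere. The result is $O(\Phi(b))$ or $O(\Phi(c))$, since $s<2$ in case (S) and $s\le1$ in case (W).

In case (W), \eqref{farw} follows from $\Xi_a\le1$. For \eqref{near}, note that $\br{\cdot}^{-\ell r'}$ has bounded integrals over planes. This leaves $\int D_a\br a^{-4}da\le\eta[D]$.

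In case (S), let $\Sigma\subset B(v,C\lambda)$ be a disc or a sphere of radius $\lambda$, and let $0\le j<2$. Then the average of $\br\cdot^{-j}$ over $\Sigma$ is $O(\br v^{-j})$. This is clear if $|v|\ge2C\lambda$, and otherwise the average is $O(\br\lambda^{-j})$. Taking $j=\ell r'$ proves \eqref{farw}. For \eqref{near}, fix $a$ and apply the same fact on each annulus $|b|\simeq\lambda$, for dyadic $\lambda\gtrsim|a|$. This gives the kernel $\sum_\lambda\lambda^\gamma\ls|a|^\gamma$.

\step2{Conclusion} In every term of $\cR_1$, the corners carrying $H$ and $D$ are joined by a long side or by a diagonal. So a symmetry of the rectangle moves $H$ to the corner $v$, and $D$ to the corner $b$ or $c$. With \eqref{far}, this proves the $L^1$ bound.

Let $\tilde H=\br v^\ell H$. For $i\in\{b,c\}$, H\"older's inequality and \eqref{near} give
\[
\Big(\br v^{\ell_0}\int D_aH_i\,d\Lambda\Big)^r\ls\eta[D]^{r-1}\int D_a\vartheta^{1-r}\tilde H_i^r\,d\Lambda .
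\]
Integrate in $v$, move $\tilde H$ to the corner $v$, and apply \eqref{far} with $s=r-1$. The terms $H_a(D_b+D_c)$ are handled in the same way, using \eqref{farw} and $s=0$. The terms $H(D_b+D_c)$ are bounded directly by \eqref{far}.
\end{proof}

\subsection{Stability}

In case (S), let $p=\frac94$. In case (W), choose $p\in(\frac98,\frac32)$ and $\ell>2/p'$ such that
\begin{equation}\label{pW}
\frac3{p-1}+\ell p'\le k+3 .
\end{equation}
This is possible because $k>5$. From now on $T\ge1$, and $L^r_{t,x}=L^r((0,T)\times\Omega)$.

Let $U(t)$ be the solution operator of $\cT f=J*f$. The flow $S(t)$ conjugates translations in $v$ to translations in $(x,v)$. By the Dyson series, $U(\sigma)h$ is therefore a superposition of translates of $S(\sigma)h$, with total weight $e^{\sigma\|J\|_1}$. Hence, for $h\ge0$,
\begin{equation}\label{U}
\|\eta[U(\sigma)h]\|_{L^r_x}\le e^{\sigma\|J\|_1}\|\eta[S(\sigma)h]\|_{L^r_x}\qquad(1\le r\le\infty).
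\end{equation}

\begin{lemma}[Volterra Estimate]\label{volterra}
Let $0\le H\le1$ and $\sup_{t\le T}\int_\Omega e_k[H]\le A$. For $D\ge0$, put
\[
\mathcal VD=\int_0^tU(t-s)\cR_1[H,D](s)\,ds .
\]
Then, as $\Theta\to\infty$,
\[
\|e^{-\Theta t}\eta[\mathcal VD]\|_{L^p_{t,x}}\le o(1)\,\|e^{-\Theta t}\eta[D]\|_{L^p_{t,x}},
\]
where $o(1)$ depends only on $\Theta,T,A,k$ and the kernel bounds.
\end{lemma}

\begin{proof}
Fix $s$, put $h=\cR_1[H,D](s)$, and normalize $\|\eta[D](s)\|_{L^p_x}=1$. We will find $\theta<\frac13$ such that
\begin{equation}\label{goal}
\|\eta[S(\sigma)h]\|_{L^p_x}\le C\sigma^{-3\theta}+f(\sigma),\qquad\|e^{-\Theta\sigma}f\|_{L^p(0,T)}=o(1),
\end{equation}
uniformly in $s$. The lemma then follows from \eqref{U}. One applies Young's inequality to the first term, and Minkowski's and H\"older's inequalities in $s$ to the second.

\step1{Case (W)} Partition $\R^3_v$ into cubes $\cQ$ of side $1/T$. Since $\Phi\in L^{p'}$,
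\[
\eta[f]^p\ls\sum_\cQ\Big(\int_\cQ f\,dv\Big)^p .
\]
By Lemma \ref{disp}(1) with $r=1$, and Minkowski's inequality,
\[
\|\eta[S(\sigma)h]\|_{L^p_x}\ls\sigma^{-3/p'}\|h\|_{L^1_xL^p_v}.
\]
By \eqref{pauli} and \eqref{pW}, $\|\br v^\ell H\|_{L^p_v}^{p'}\ls e_k[H]$. So Lemma \ref{R1} gives $\|h\|_{L^1_xL^p_v}\ls1$. This proves \eqref{goal} with $\theta=1/p'$ and $f=0$.

\step2{Case (S), without returns} For each $\lambda\in2^{\mathbb Z}$, partition $\R^3_v$ into cubes $\cQ$ of side $\lambda$. We have
\[
|v-u|^\gamma\ls\sum_{\lambda\le\br v}\lambda^\gamma\big(\mathbf 1_{|v-u|\le2\lambda}+\mathbf 1_{\br v\le2\lambda}\big).
\]
With $h^\lambda=h\mathbf 1_{\br v\ge\lambda}$, this gives
\[
\eta[S(\sigma)h]\ls\sum_\lambda I_\lambda,\qquad I_\lambda=\lambda^\gamma\sup_\cQ\int_\cQ S(\sigma)h^\lambda\,dv .
\]

Take $\ell<\frac13$, and put $\theta=\frac4{15}+\frac\ell5<\frac13$ and $\frac1r=\frac1p+\theta$. By \eqref{pauli}, $\|\br v^\ell H\|_{L^p_v}\ls e_2[H]^\theta$. So Lemma \ref{R1} gives
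\[
\|h^\lambda\|_{L^r_xL^p_v}\ls\br\lambda^{-\ell}.
\]
Suppose that $\Omega=\R^3$ or $\lambda\sigma\le1$. Apply H\"older's inequality and Lemma \ref{disp}(1) on each cube. Bound the supremum over cubes by the $\ell^p$ sum, and use Minkowski's inequality, noting that $r\le p$. We get
\[
\|I_\lambda\|_{L^p_x}\ls\sigma^{-3\theta}\lambda^{\gamma+3/r'}\br\lambda^{-\ell}.
\]
As $\ell\uparrow\frac13$, the exponent $\gamma+3/r'$ tends to $\gamma+\frac23\in(0,\frac13)$. We may therefore fix $\ell$ with $0<\gamma+3/r'<\ell$, and the sum over $\lambda$ converges. This gives the first term in \eqref{goal}, and finishes the proof when $\Omega=\R^3$.

\step3{Case (S), with returns} Let $\Omega=\T^3$ and $1/\lambda<\sigma\le T$. Apply Lemma \ref{R1} with $(r,\ell)=(\frac94,\frac89)$ and with $(r,\ell)=(\frac98,0)$. Since $e_2[H]^{4/9}$ and $\rho[H]^{8/9}$ are bounded in $L^{9/5}(\T^3)$, we get
\[
\|h^\lambda\|_{L^1_xL^{9/4}_v}\ls\br\lambda^{-8/9},\qquad\|h\|_{L^1_xL^{9/8}_v}\ls1 .
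\]
By the second bound, $\iint_{\T^3\times\cQ}h\ls\lambda^{1/3}$ for every cube. We subtract this mean and apply Lemma \ref{disp}(2), again summing over cubes in $\ell^p$. Since $3-\frac4p-\frac89=\frac13$, we obtain
\[
\|I_\lambda\|_{L^p((1/\lambda,T)\times\T^3)}\ls\lambda^{\gamma+\frac13}\ln(2+\lambda).
\]
Let $f(\sigma)=C\sum_{\lambda>1/\sigma}\|I_\lambda\|_{L^p_x}$. Then
\[
\|e^{-\Theta\sigma}f\|_{L^p(0,T)}\ls\sum_{\lambda>1/T}e^{-\Theta/\lambda}\lambda^{\gamma+\frac13}\ln(2+\lambda).
\]
This tends to $0$ as $\Theta\to\infty$, because $\gamma<-\frac13$.
\end{proof}

\begin{lemma}[Stability]\label{stab2}
Let $0\le F,\tilde F\le1$ satisfy \eqref{class}, and let $D,H$ be as in Lemma \ref{diff}. Assume that $\cT D\le\cR[H,D]+\mathsf e$ with $\mathsf e\ge0$, and that $\delta_0=\|D(0)\|_1+\|\mathsf e\|_{L^1_{t,x,v}}\le1$. Then, for some $\theta>0$,
\[
\sup_{t\le T}\|D(t)\|_1+\|\eta[D]\|_{L^{9/4}_{t,x}}\le C\delta_0^\theta,
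\]
where $C$ depends on $T$ and on the bounds in \eqref{class}.
\end{lemma}

\begin{proof}
For $0\le f\le1$, \eqref{pauli} gives $\eta[f]^p\ls\rho[f]^m$ with $1\le m<2$. Indeed, one takes $m=\frac94(1+\frac\gamma3)$ in case (S), and $m=1$ in case (W). Hence $\eta[D]\in L^p_{t,x}$. In case (W), $\eta[D]\ls\rho[H]^{2/3}$ is also bounded in $L^3_{t,x}$.

So $\eta[D]\in L^{9/4}_{t,x}$ in both cases, and Lemma \ref{R1} gives
\begin{equation}\label{L1}
\|\cR_1[H,D]\|_{L^1_{t,x,v}}\ls\|\rho[H]\|_{L^{9/5}_{t,x}}\|\eta[D]\|_{L^{9/4}_{t,x}}<\infty .
\end{equation}
By comparison in $L^1$, we have $D\le D_1+\mathcal VD$, where
\[
D_1=\min\Big\{D,\ U(t)D(0)+\int_0^tU(t-s)\mathsf e\,ds\Big\}.
\]
The density $\rho[D_1]$ is $O(\delta_0)$ in $L^1_{t,x}$ and bounded in $L^2_{t,x}$. Thus $\|\eta[D_1]\|_{L^p_{t,x}}^p\ls\delta_0^{2-m}$.

Lemma \ref{volterra} with $\Theta$ large gives the same bound for $\eta[D]$. In case (W), we interpolate with $L^3_{t,x}$ to reach $L^{9/4}_{t,x}$. The bound on $\|D(t)\|_1$ then follows from \eqref{L1}.
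\end{proof}

\subsection{A Priori Bounds}

Let $Q_M$ have the kernel $W_M=\min(W,M)\mathbf 1_{|c|\le M}$. Let $F^M$ be the solution from Remark \ref{integrable}, with $r=0$ and datum $F_0\mathbf 1_{|v|\le M}$.

\begin{lemma}\label{apriori}
The functions $F^M$ satisfy \eqref{class} with a bound $C(T,A)$.
\end{lemma}

\begin{proof}
We write $e_j=e_j[F^M]$ and $\rho=e_0$. The energy is conserved, and Lemma \ref{serre} with $\lambda=1$ gives $\|\rho\|_{L^2_{t,x}}\ls1$. This settles case (S).

In case (W), put $k_1=k-3+\frac1{20}$ and
\[
Y=1+\sup_{t\le T}\int_\Omega e_k+\|e_1\|_{L^2_{t,x}}\|e_{k_1}\|_{L^2_{t,x}}.
\]
This is finite by \eqref{pauli}, because all moments of $F^M$ are finite. By symmetry, we may restrict \eqref{weak} to $|a|\le|b|$. For fixed $c$, the radial part of $dS$ is $2\pi|a|\,d|a|$.

\step1{The moment} Put $X=\br v^2$ and $X_*=\br u^2$, where $u=v+c$. In a collision, $X$ and $X_*$ change by $\Delta$ and $-\Delta$, with
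\[
\Delta=|v+a|^2-|v|^2=|u|^2-|u-a|^2,\qquad|\Delta|\ls|a|\big(|a|+\min(|v|,|u|)\big).
\]
Moreover, $|X-X_*|+|\Delta|\ls|c|E^{1/2}$. For $\psi=\br v^k$, it follows that
\begin{align*}
|\psi+\psi_c-\psi_a-\psi_b|&=\frac k2\Big|\int_0^\Delta\big[(X+s)^{\frac k2-1}-(X_*-s)^{\frac k2-1}\big]ds\Big|\\
&\ls|c|\,|\Delta|\,(1+E)^{\frac{k-3}2}.
\end{align*}
The integral of $\br a^{-4}|\Delta|$ against $dS$ is $O(\ln(2+|c|)+\min(|v|,|u|))$. So \eqref{weak} gives $|\int Q_M[F^M]\br v^kdv|\ls e_1e_{k_1}$. Therefore
\begin{equation}\label{Ybound}
Y\ls1+\|e_1\|_{L^2_{t,x}}\|e_{k_1}\|_{L^2_{t,x}}.
\end{equation}

\step2{Dyadic shells} For dyadic $\lambda\ge1$, let $\chi_\lambda=\chi(v/\lambda)$, where $0\le\chi\le1$ is smooth, equal to $1$ on $1\le|v|\le2$, and supported in $\frac12\le|v|\le4$. Take $\psi=\lambda\chi_\lambda$ or $\psi=v_i\chi_\lambda$. Then
\[
|\psi+\psi_c-\psi_a-\psi_b|\ls\lambda^{-1}|a||b|\,\mathbf 1_{E\ge\lambda^2/4}.
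\]
Since $\int\br a^{-4}|a|\,dS\ls1$, \eqref{weak} gives
\[
\Big|\int Q_M[F^M]\psi\,dv\Big|\ls\lambda^{2-k}\rho\,e_{k-3}\le\lambda^{2-k}e_1e_{k_1}.
\]
Now apply Lemma \ref{serre} to $\chi_\lambda F^M$, with the same $\lambda$. We obtain
\[
\|\rho[\chi_\lambda F^M]\|_{L^2_{t,x}}\ls\min\big\{1,\ \lambda^{-\frac{4k-7}6}Y^{\frac23}\big\}.
\]
Multiplying by $\lambda^i$ and summing, we get
\[
\|e_i\|_{L^2_{t,x}}\ls Y^{\frac{4i}{4k-7}}\qquad\text{for }0<i<\frac{4k-7}6 .
\]
Since $5<k\le\frac{21}4$, this range contains $1$ and $k_1$. Also $4(1+k_1)<4k-7$. Hence \eqref{Ybound} reads $Y\ls1+Y^s$ with $s<1$, and so $Y\ls1$.
\end{proof}

\subsection{Global Well-Posedness}

\begin{proof}[Proof of Theorem \ref{thm2}(1)]
For $M'>M$, Lemma \ref{stab2} applies to $F^{M'}$ and $F^M$, with $\mathsf e=|(Q_{M'}-Q_M)[F^{M'}]|$. By symmetry, $\|\mathsf e\|_{L^1}$ is at most twice the integral of $(W-W_M)F^{M'}F^{M'}_c$. Splitting at $|c|=N\ge1$, we get
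\[
\|\mathsf e\|_{L^1}\ls\int_{|c|\le N}(W-W_M)\,dm+\int_{|c|>N}W_0\,dm+N^{-1/3}\|\rho[F^{M'}]\|_{L^2_{t,x}}^2 .
\]
Letting $M\to\infty$ and then $N\to\infty$ shows that $\delta_0\to0$. So $F^M$ converges in $C([0,T];L^1)$ to some $F$. By Lemma \ref{apriori} and Fatou's lemma, $F$ satisfies \eqref{class}.

Let $D=|F-F^M|$. By \eqref{pauli} and the $L^2$ bound on the densities, $\eta[D]\to0$ in $L^{9/4}_{t,x}$. By \eqref{far} and the symmetries of the rectangle,
\[
\|\nu[F]D+\cR[H,D]\|_{L^1_v}\ls\rho[D]+\rho[H]\eta[D].
\]
Hence $Q[F^M]\to Q[F]$ in $L^1$. The above bound on $\mathsf e$ also gives $(Q-Q_M)[F^M]\to0$ in $L^1$. Thus $F$ is a solution.

Uniqueness and H\"older dependence follow from Lemma \ref{stab2} with $\mathsf e=0$. Mass and momentum pass to the limit, because the energy is bounded. The energy passes to the limit when a higher moment is bounded, as in case (W). In general it is at most its initial value. By uniqueness we may restart at any time, so it is nonincreasing.
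\end{proof}

\subsection{Propagation of Decay}

\begin{proof}[Proof of Theorem \ref{thm2}(2)]
It suffices to prove the bounds for $F=F^M$, uniformly in $M$. All the norms below are finite for $F^M$. Put $G=\br v^jF$ and $\eta_j=\eta[G]$.

\step1{Moments} Since $\br v^j\ls\br{v+a}^j+\br{v+b}^j$, we have
\[
\cT G\le C(j)\big(J*G+\cR_1[F,G]\big).
\]
Also, by H\"older's inequality,
\[
\|\eta[S(t)G(0)]\|_{L^p_x}\ls\|\br v^{j+3}F_0\|_{L^p_{x,v}}<\infty .
\]
Apply \eqref{U} and Lemma \ref{volterra}, with $C(j)J$ in place of $J$. They bound $\eta_j$ in $L^p_{t,x}$ for every $j$.

Splitting the velocity integral and using $F\le1$ gives $\eta_j\ls\eta_{2j+3}^{1/2}$. Since $p\le\frac94<2p$, the function $\eta_j$ is bounded in $L^{9/4}_{t,x}$. As in \eqref{L1}, this bounds $\sup_{t\le T}\|G(t)\|_1$.

\step2{The potential is bounded} We have $\cT F\le J*F+h$ with $h=\int F_aF_b\,d\Lambda$. Put $\psi=\br v^6F$. Since $\br v\ls\br{v+a}\br{v+b}$,
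\[
\br v^4F_aF_b\ls\psi_a^2\br{v+b}^{-4}+\psi_b^2\br{v+a}^{-4}.
\]
Moreover $W_1\ls1+|c|^{-5/3}$, so the plane integrals in \eqref{dm} are bounded. Hence
\[
\br v^4h\ls\int\psi_a^2|a|^{-1}da\ls\|\br v^7F\|_{L^4_v}^2\le e_{28}[F]^{1/2}=:\zeta .
\]
By Step 1 and \eqref{pauli}, $\zeta$ is bounded in $L^\infty_tL^4_x$. Since $\eta[f]\ls\|\br v^3f\|_{L^4_v}$, \eqref{d1} gives
\[
\|\eta[S(\sigma)h]\|_{L^\infty_x}\ls1+\sigma^{-3/4}.
\]
If $\br v^jF_0\in L^\infty$ with $j>3$, then $\eta[S(t)F_0]$ is bounded as well. Duhamel's formula and \eqref{U} now bound $\eta[F]$ on $[0,T]\times\Omega$.

\step3{Pointwise decay} For $|a|\le|b|$, we have
\[
|v|\le|v+a|+\frac{|a|}{|b|}\big(|v+a|+|v+b|\big),
\]
because $|b|\le|a-b|$. Hence
\[
\cT G\ls J*G+\int\Big(G_aF_b+\frac{|a|^j}{|b|^j}F_aG_b\Big)d\Lambda\ls\big(1+\eta[F]\big)\|G\|_{L^\infty}.
\]
For the first term in the integral we used \eqref{far}. For the second, we integrated in $b$ for fixed $a$, which gives $O(\Phi(a))$ because $j>2$. Step 2 and Gronwall's inequality conclude the proof.
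\end{proof}

\end{document}
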